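# Local Average Treatment Effects under Endogenous Misclassification: Exact Limits of Identification and Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what $k$ repeated reports of a binary treatment reveal about the local average treatment effect (LATE) when misreporting depends on unobservables, including the gain from treatment. If compliers form at most $L$ latent reporting classes at each outcome value, the LATE is point-identified if and only if $k\ge 4L-1$. If their error rates are arbitrary but at most $(1-a)/2$, no finite $k$ identifies it, and we find the exact worst-case ambiguity. Our main theorem gives the exact exponent of the minimax risk in this second model, for every limit of $k/\log n$. It yields a sharp and explicit threshold for root-$n$ inference, asymptotic to $4\log n/(\pi^2a^2)$ reports for small $a$. Above the threshold, instrumental variable inference with a suitably scored treatment is valid with the usual standard errors. Below it, every estimator loses a power of $n$. Majority voting never attains the threshold.

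## 1 Introduction

The LATE is the reduced-form effect of an instrument divided by the share of compliers (Imbens and Angrist, 1994). A misreported treatment leaves the numerator intact and corrupts the denominator. Yanagi (2018) recovers the denominator when the error is *non-differential*, that is, uninformative about the outcome given the true treatment. The first two open problems in that paper are differential errors and treatments with more than two values.

Differential errors are hard to rule out. A worker who earns a graduate's wage may be more inclined to claim a degree. A welfare recipient who gains little from a program may be more likely to forget it. When treatment is coded from documents, an ambiguous file misleads many coders at once, and ambiguous cases may have unusual outcomes. In the last two examples, errors are correlated across reports even after conditioning on the true treatment and on all observables.

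We let each unit have its own error rates, arbitrarily related to its potential outcomes and its compliance type. We observe $k$ reports that are independent given the unit. We require a complier's report to be correct with probability at least $(1+a)/2$, and we require no accuracy of anyone else. There are four results.

1. With finitely many reporting classes among compliers, the LATE is point-identified, and we find the exact number of reports needed. Three suffice when errors depend on the outcome and the compliance type (Theorem 1).
2. With unrestricted heterogeneity, point identification fails for every $k$. The worst-case relative error equals a best polynomial approximation error, which decays exponentially in $k$ (Theorem 2).
3. The minimax risk has three regimes. We determine its exponent throughout and both boundaries explicitly (Theorem 3). This is the main result.
4. In the best regime, standard instrumental variable (IV) inference is valid after the treatment is replaced by a bounded score of the reports (Theorem 4).

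The idea is that the complier share can be estimated much more accurately than individuals can be classified. The expectation of a score is a polynomial in the unit's reporting probability. Small bias requires this polynomial to be nearly constant on each of two intervals, and small variance limits its growth in the complex plane. The two requirements form an obstacle problem for subharmonic functions. We solve it at its critical parameter by a conformal map.

**Paper organization.** Section 2 discusses earlier work and Section 3 sets up the model. Sections 4 and 5 treat identification and inference. Section 6 works out the case of three reports, and Section 7 concludes. The proofs are in Appendix A.

## 2 Related literature

Corrections for a misclassified treatment typically rest on non-differential errors or comparable exclusion restrictions. See Mahajan (2006), Lewbel (2007), Battistin, De Nadai and Sianesi (2014), Yanagi (2018), DiTraglia and García-Jimeno (2019), and Calvi, Lewbel and Tommasi (2022). For endogenous misreporting, Nguimkeu, Denteh and Tchernis (2019) use a parametric model with one-sided errors, while Ura (2018) and Tommasi and Zhang (2024) derive bounds. Chen, Rambachan and Tamer (2026) give bounds from arbitrarily dependent reports under external calibration.

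Latent class methods (Kruskal, 1977; Hu, 2008) give point identification from three measurements. Egami and Shin (2026) allow error rates to depend on all observables, including the outcome. They note that their assumption fails if the errors have unobserved common sources, which is the case studied here. Theorem 1 uses classical mixture algebra (Teicher, 1963; Kruskal, 1977). Its additional step is to difference across the instrument first, which removes all noncompliers and leaves a signed mixture.

Unit-specific response distributions go back to Hansen, Hurwitz and Bershad (1961). The closest statistical work estimates the share of coins whose bias exceeds one half. Lee and Valiant (2021) assume a gap around one half, as we do, and determine the optimal *total* number of adaptive flips up to constants. Lin, He, Liang and Chen (2026) fix the number of flips per coin and obtain minimax rates under a polynomial margin condition. Neither determines the exponent under a gap. There, a constant factor in the number of reports changes the power of $n$ in the risk, so results up to constants cannot locate the threshold.

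Several tools are borrowed. The duality between linear estimators and two-point lower bounds follows Donoho and Liu (1991) and Polyanskiy and Wu (2019). Polyanskiy, Suresh and Wu (2017) evaluate a related dual program by complex analysis. Lemma 3 is a standard device of weighted potential theory (Saff and Totik, 1997), and our conformal map is an instance of the classical hodograph method. Selecting a polynomial estimator on an independent part of the data follows Cai and Low (2011).

## 3 Setting

### 3.1 The model and the LATE

We observe $n$ independent copies of $(Y,Z,R_1,\dots,R_k)$, where $Z$ is a binary instrument and the $R_j$ are binary reports. The true treatment $T^*=T^*_Z$ is unobserved, and $Y=Y_{T^*}$. A unit is described by
$$U=(Y_0,Y_1,T_0^*,T_1^*,X_0,X_1),$$
where $X_d\in[-1,1]$ governs its reports when $T^*=d$. The compliers are $C=\{T_1^*>T_0^*\}$.

**Assumption 3.1 (instrument).** $Z$ is independent of $U$, $0<\Pr(Z=1)<1$, $T_1^*\ge T_0^*$, and $p^*:=\Pr(C)>0$. The potential outcomes are integrable.

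**Assumption 3.2 (repeated reports).** Given $(U,Z)$, the reports are independent Bernoulli variables with mean $(1+X_{T^*})/2$.

**Assumption 3.3 (margin).** For a known $a\in(0,1)$, we have $X_1\ge a$ and $X_0\le -a$ on $C$.

These assumptions are maintained throughout. They place no restriction on the dependence between $(X_0,X_1)$ and $(Y_0,Y_1)$. Assumption 3.2 holds by design when coders are drawn independently from a pool, or a language model is sampled repeatedly, provided the instrument affects the coded record only through $T^*$.

Write $\Delta f=E(f\mid Z=1)-E(f\mid Z=0)$. The LATE is
$$\beta^*=E(Y_1-Y_0\mid C)=\Delta Y/p^* .$$

### 3.2 The identification problem

Let $N=\sum_jR_j$ and $I=[-1,-a]\cup[a,1]$. A *score* is a function $g:\{0,\dots,k\}\to\mathbb R$. Put $\|g\|=\max_j|g(j)|$ and
$$B_kg(x)=\sum_{j=0}^k g(j)\binom kj\Big(\frac{1+x}2\Big)^j\Big(\frac{1-x}2\Big)^{k-j},\qquad e(g)=\max_{x\in I}|B_kg(x)-\operatorname{sgn}x| .$$
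Every real polynomial of degree at most $k$ equals $B_kg$ for exactly one $g$.

The *scored treatment* is $\hat T=(1+g(N))/2$. Noncompliers cancel from every contrast $\Delta$, so
$$\Delta\hat T=\tfrac12E\big[1_C\{B_kg(X_1)-B_kg(X_0)\}\big],\qquad |\Delta\hat T-p^*|\le e(g)\,p^*. \tag{1}$$
Thus $e(g)$ bounds the relative bias of the first stage.

For majority voting, $g(j)=\operatorname{sgn}(2j-k)$. By Cramér's theorem,
$$e(g)=e^{-k(t_m+o(1))},\qquad t_m:=-\tfrac12\log(1-a^2). \tag{2}$$
This bias is attained when $X_1=-X_0=a$ on $C$.

## 4 Identification

**Theorem 1.** *Suppose that, for $d=0,1$ and almost every $y$, the law of $X_d$ given $C$ and $Y_d=y$ has at most $L$ support points. In this model, $\beta^*$ is point-identified if and only if $k\ge4L-1$.*

The support points and their probabilities may vary freely with $y$. No rank condition is needed.

**Remark 1 (three different sources).** For $L=1$ there is a closed form, and the reports need not be identically distributed. Suppose that, given $C$, $T^*=d$ and $Y=y$, three reports are independent with means $\theta_{dj}(y)$, where $s_j=\theta_{1j}-\theta_{0j}\ne0$. Noncompliers may report in any way that does not depend on $Z$.

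Take densities with respect to the law of $Y$. Let $f_d$ be the density of $\Pr(C,Y_d\in\cdot)$, and let $m_S$ be the density of the observable measure $\Delta[1(Y\in\cdot)\prod_{j\in S}R_j]$. Then $m_S=f_1\prod_S\theta_{1j}-f_0\prod_S\theta_{0j}$. Hence $A_{ij}:=m_im_j-m_\emptyset m_{ij}=f_0f_1s_is_j$, and
$$(m_3-um_\emptyset)(m_{123}-um_{12})-(m_{23}-um_2)(m_{13}-um_1)=-f_0f_1s_1s_2(u-\theta_{13})(u-\theta_{03}).$$
This observable quadratic in $u$ has discriminant $D=(f_0f_1s_1s_2s_3)^2$. With $0/0=0$, it follows that $f_0f_1=A_{12}A_{13}A_{23}/D$. Since $m_\emptyset=f_1-f_0$,
$$\beta^*=\frac{2\,\Delta Y}{E\big[(m_\emptyset^2+4A_{12}A_{13}A_{23}/D)^{1/2}(Y)\big]} .$$

From now on the heterogeneity is unrestricted. Let $e_k=\min_ge(g)\in(0,1)$, the error of best approximation of $\operatorname{sgn}$ on $I$ by polynomials of degree at most $k$.

**Theorem 2.** *Let $g$ attain $e_k$ and put $\beta_g=\Delta Y/\Delta\hat T$. Then $|\beta^*-\beta_g|\le e_k|\beta_g|$. Over observationally equivalent pairs with nonzero LATEs, the supremum of the ratio of the two LATEs is exactly*
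$$\frac{1+e_k}{1-e_k}.$$

No use of the joint law of outcomes and reports can therefore improve the guarantee of this simple estimand. For a particular law, the identified set may be smaller. It is known that $e_k=\exp\{-k(\operatorname{artanh}a+o(1))\}$; Eremenko and Yuditskii (2007) give the precise asymptotics.

## 5 Estimation and inference

### 5.1 The minimax exponent

A score with very small bias can have an exponentially large variance, so Theorem 2 does not describe what a sample reveals. Fix $c\in(0,1/4]$. Let $\mathcal P_k$ consist of the models satisfying Assumptions 3.1–3.3 with $|Y_d|\le1$, $p^*\ge c$ and $c\le\Pr(Z=1)\le1-c$. Define
$$\mathcal R(n,k)=\inf_{\hat\beta}\sup_{\mathcal P_k}E|\hat\beta-\beta^*| .$$

For $z\in\mathbb C$, put
$$Q(z)=\log\frac{|z-1|+|z+1|}2 .$$
Call a subharmonic function $u$ on $\mathbb C$ *$t$-admissible* if $u\le0$ on $I$ and $u\le t+Q$ on $\mathbb C$. Let
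$$b(t)=\sup\{u(x):\ u\text{ is $t$-admissible},\ -a\le x\le a\}.$$

The regimes are separated by two constants. The first is
$$t_s=\log\frac2{\sqrt{1-a^2}} .$$
For the second, given $0<\omega<1$ and $\rho>\omega$, define a measure on $(0,\omega)$ by
$$d\lambda(s)=\frac2\pi\,\frac{s\operatorname{artanh}s}{\sqrt{(\omega^2-s^2)(\rho^2-s^2)}}\,ds .$$
Choose $(\omega,\rho)$ to solve
$$\omega\rho\int s^{-2}\,d\lambda=\frac\pi2,\qquad \int d\lambda=\arccos a, \tag{3}$$
and set
$$t_c=\omega\operatorname{artanh}\omega+\tfrac12\log(1-\omega^2)+\int_\omega^\rho V(\sigma)\,d\sigma,\qquad V(\sigma)=\int\frac{\sqrt{(\sigma^2-\omega^2)(\rho^2-\sigma^2)}}{\sigma^2-s^2}\,d\lambda(s). \tag{4}$$

**Theorem 3.** *For every $a\in(0,1)$, system (3) has a solution, and all solutions give the same $t_c$.*

*(i) If $n\to\infty$ and $(\log n)/(2k)\to t\in(0,\infty)$, then*
$$\mathcal R(n,k)=e^{-k(b(t)+o(1))}=n^{-b(t)/(2t)+o(1)} .$$

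*(ii) The exponent satisfies*
$$\begin{aligned}
b(t)&=t &&\text{for } t\le t_c,\\
b(t)&<\min(t,\operatorname{artanh}a) &&\text{for } t_c<t<t_s,\\
b(t)&=\operatorname{artanh}a &&\text{for } t\ge t_s .
\end{aligned}$$

*(iii) We have $t_m<a\operatorname{artanh}a\le t_c<\operatorname{artanh}a<t_s$. As $a\to0$, $t_c\sim\pi^2a^2/8$.*

With fewer than $(\log n)/(2t_s)$ reports, the risk has the same exponent as the identification error $e_k$. With more than $(\log n)/(2t_c)$ reports, it has the parametric exponent. In between, the risk exceeds both $e_k$ and $n^{-1/2}$ by a power of $n$.

In particular, for $t_c<t<\operatorname{artanh}a$, every identified set has width $o(n^{-1/2})$ and yet no uniformly root-$n$ consistent estimator exists.

### 5.2 Inference above the threshold

In the first case of part (ii), away from its boundary, the $o(1)$ in the exponent can be removed.

**Theorem 4.** *For every $t\in(0,t_c)$ there are scores $g_k$ with $\|g_k\|\le1+o(1)$ and $e(g_k)\le e^{-kt}$ for all large $k$.*

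*Suppose that $\limsup(\log n)/(2k)<t$, and let $\hat\beta$ be the IV estimator that uses $\hat T=(1+g_k(N))/2$ as the treatment. Then:*

*(i) $\hat\beta-\beta^*=O_p(n^{-1/2})$ uniformly over $\mathcal P_k$.*

*(ii) The usual heteroscedasticity-robust confidence interval is asymptotically exact, uniformly over models in which $E\operatorname{Var}(Y-\beta^*\hat T\mid Z)$ is bounded away from zero.*

*(iii) If noncompliers also satisfy the margin condition, $\hat\beta$ differs by $o_p(n^{-1/2})$ from the infeasible IV estimator that uses $T^*$.*

By (2), majority voting needs about $(\log n)/(2t_m)$ reports to make its bias negligible. This exceeds the optimum by the factor $t_c/t_m>1$. The factor is at least $1.9$ at $a=1/2$ and tends to $\pi^2/4$ as $a\to0$. Minimizing $e(g)$ under a bound on $\|g\|$ is a semi-infinite linear program that does not involve the data.

**Remark 2 (ordered treatments).** Let $T^*$ and the reports take values in $\{0,\dots,J\}$, with $T_1^*\ge T_0^*$ and $\Delta T^*\ge c$. The target is the average causal response $\Delta Y/\Delta T^*$ of Angrist and Imbens (1995). As before, outcomes are bounded, and reports are i.i.d. given $(U,Z)$ with a law determined by $(U,T^*)$. For units with $T_1^*>T_0^*$, assume that each of the events $R_i\ge T^*$ and $R_i\le T^*$ has conditional probability at least $(1+a)/2$.

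Let $N_j$ count the reports that are at least $j$, and put $\hat T=\sum_{j=1}^J(1+g(N_j))/2$. Each binarized report satisfies the margin condition for $1(T^*\ge j)$, so
$$|\Delta\hat T-\Delta T^*|\le Je(g)\Pr(T_1^*>T_0^*)\le Je(g)\,\Delta T^* .$$
This replaces (1) in the upper bounds. The lower bounds persist because the binary model is a submodel. Theorems 3 and 4 therefore hold for every fixed $J$, with the same exponent and thresholds.

**Remark 3 (scope of the lower bound).** The lower bound applies to every sequential design with at most $k$ reports on each of $n$ units, since such a design can be simulated from our data. It concerns this cap, and the average number of reports can be smaller (Lee and Valiant, 2021). It also uses never-takers whose reports are unreliable. If the margin is imposed on all units, Theorem 4 remains valid, but we do not claim that its threshold is then optimal.

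## 6 Numerical illustration

For $k=3$, the best polynomial is a multiple of $x(v-x^2)$ with $v=1+a+a^2$, because its error equioscillates at $a$, $\sqrt{v/3}$ and $1$. Hence
$$\frac{1+e_3}{1-e_3}=\frac{2(v/3)^{3/2}}{a+a^2}.$$
The table gives the ratio between the endpoints of the interval for $|\beta^*|$ guaranteed by each score.

| Largest complier error rate | One report | Majority of three | Optimal score of three |
|---|---|---|---|
| 10% | 1.250 | 1.059 | 1.019 |
| 20% | 1.667 | 1.263 | 1.100 |
| 25% | 2.000 | 1.455 | 1.188 |

With error rates of at most 10%, three reports determine the LATE to within 1%, however the errors relate to the gain from treatment. At 25%, the optimal score is approximately $(-0.91,-1.93,1.93,0.91)$. A split vote receives about twice the weight of a unanimous one, which offsets the attenuation among the units that produce split votes.

## 7 Conclusion

Under endogenous misreporting, repeated reports point-identify the LATE when compliers form few reporting classes. Under unrestricted heterogeneity they do not, but standard inference becomes valid once their number exceeds $(\log n)/(2t_c)$ by any fixed proportion, and the constant $t_c$ is sharp. Two questions remain open: the threshold when the margin is imposed on all units, and the threshold when each unit's accuracy also varies across sources.

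## A Appendix: Proofs of the theorems

We use standard facts on subharmonic functions (Ransford, 1995). We also use Markov's inequality: on an interval of length $\ell$, a polynomial $q$ of degree at most $k$ satisfies $\max|q'|\le(2k^2/\ell)\max|q|$.

### A.1 Preliminaries

Define
$$W_k(\varepsilon)=\min_g\{e(g)+\varepsilon\|g\|\}.$$
For a signed measure $\mu$ on $I$, define the vector $B^*\mu$ by $\sum_jg(j)(B^*\mu)_j=\int B_kg\,d\mu$. The objective above is the maximum of
$$\int(\operatorname{sgn}-B_kg)\,d\mu+\sum_jv_jg(j)$$
over the weak-* compact convex set where $\mu$ has total variation $\|\mu\|\le1$ and $\|v\|_1\le\varepsilon$. The minimax theorem gives
$$W_k(\varepsilon)=\max\Big\{\int\operatorname{sgn}\,d\mu:\ \|\mu\|\le1,\ \|B^*\mu\|_1\le\varepsilon\Big\}. \tag{5}$$
The odd part of a maximizer is again a maximizer, so we take $\mu$ odd.

**Lemma 1.** *Let $\mu$ be odd with $\|\mu\|\le1$. Let $\mu_\pm$ be the positive and negative parts of its restriction to $[a,1]$, with masses $m_\pm$. For $0<\delta\le1/4$ there are models $P^\pm$ with $|Y_d|\le1$, $\Pr(Z=1)=1/2$, complier shares $p^\pm=\delta+m_\pm/2$ and LATEs $\beta^\pm=2\delta/p^\pm$. The $\chi^2$-divergence between their observable laws is at most $(k+1)\|B^*\mu\|_1^2/4$.*

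*Proof.* The population $P^\pm$ has four groups:

- compliers of mass $\delta$, with $(Y_0,Y_1)=(X_0,X_1)=(-1,1)$;
- compliers with $X_1=-X_0$ distributed according to the measure $\mu_\pm/2$;
- never-takers with $-X_0$ distributed according to the measure $\mu_\mp/2$;
- never-takers with $X_0$ uniform on $[-1,1]$, who carry the remaining mass, which is at least $1/2$.

The last three groups have $Y_0=Y_1=0$. The formulas for $p^\pm$ and $\beta^\pm$ follow.

The reports are exchangeable, so it suffices to compare the laws of $(Y,Z,N)$. They agree except on the cells $\{Y=0,Z=1,N=j\}$, where they differ by $(B^*\mu)_j/4$. In the fourth group $N$ is uniform, so each such cell has probability at least $1/(4(k+1))$. ∎

**Lemma 2.** *(a) $|B_kg|\le\|g\|e^{kQ}$ on $\mathbb C$. Conversely, $|B_kg|\le e^{kQ}$ on $\mathbb C$ implies $\|g\|\le k+1$.*

*(b) Let $q=B_{K-1}h\not\equiv0$ be nonnegative on $[-1,1]$, and put $A=\int_{-1}^1q$. The score on $K$ reports*
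$$g(j)=-1+\frac4{KA}\sum_{i<j}h(i)$$
*satisfies $e(g)\le2\max_Iq/A$ and $\|g\|\le1+4\|h\|/A$. Moreover, $A\ge\max_{[-1,1]}q/(4K^2)$.*

*Proof.* (a) The first claim is the triangle inequality. For the converse, homogenization gives
$$\Big|\sum_jg(j)\binom kjv^jw^{k-j}\Big|\le(|v|+|w|)^k\quad\text{on }\mathbb C^2 .$$
Cauchy's estimate on $|v|=j/k$, $|w|=1-j/k$ yields $|g(j)|\Pr\{\mathrm{Bin}(k,j/k)=j\}\le1$. This probability is at least $1/(k+1)$, since $j$ is the mode.

(b) We have
$$(B_Kg)'=\tfrac K2B_{K-1}\big(g(\cdot+1)-g(\cdot)\big). \tag{6}$$
Hence $B_Kg(x)=-1+(2/A)\int_{-1}^xq$, and the first two bounds follow. By Markov's inequality, $q$ is at least half its maximum on a subinterval of length $1/(2K^2)$. ∎

**Lemma 3.** *Let $u$ be $t$-admissible, let $x_0\in\mathbb R$ satisfy $u(x_0)>-\infty$, and let $\delta>0$. For all large $m$ there is a polynomial $q=B_{2m}h$, nonnegative on $\mathbb R$, with*
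$$q(x_0)\ge e^{2m(u(x_0)-\delta)},\qquad \max_Iq\le e^{2m\delta},\qquad \|h\|\le e^{2m(t+\delta)} .$$

*Proof.* Put $\ell(z)=\frac12\log(1+|z|^2)$, and let $\chi(z,w)=|z-w|e^{-\ell(z)-\ell(w)}$ be the chordal distance on the Riemann sphere. The function $t+Q-\ell$ extends continuously to the sphere and dominates $u-\ell$. The Riesz representation therefore gives a constant $\kappa$ and a probability measure $\nu$ on the sphere with
$$u(z)-\ell(z)=\kappa+\int\log\chi(z,w)\,d\nu(w).$$

Replace $\log\chi$ by $\max(\log\chi,-M)$. The resulting functions are continuous and decrease to $u-\ell$ as $M\to\infty$. By compactness, for some $M$ the function is at most $t+Q-\ell+\delta/4$ on the sphere and at most $-\ell+\delta/4$ on $I$.

Draw $w_1,w_2,\dots$ independently from $\nu$. Almost surely, the sample averages of the truncated kernel converge uniformly in $z$, by equicontinuity. The sample averages of the integrable function $\log\chi(x_0,\cdot)$ converge as well. Fix such a sequence and put
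$$F(z)=e^{m\kappa}\prod_{i\le m}(z-w_i)e^{-\ell(w_i)},$$
reading a factor as $1$ if $w_i=\infty$. For large $m$, the function $m^{-1}\log|F|$ is at most $t+Q+\delta/2$ everywhere, at most $\delta/2$ on $I$, and at least $u(x_0)-\delta$ at $x_0$. Take $q(z)=F(z)\overline{F(\bar z)}$ and apply Lemma 2(a). ∎

### A.2 Proof of Theorem 1

**Step 1 (sufficiency).** Let $f_d$ be the density of $\Pr(C,Y_d\in\cdot)$ with respect to the law of $Y$. Define
$$\nu_y=f_1(y)\,\mathrm{Law}(X_1\mid C,Y_1=y)-f_0(y)\,\mathrm{Law}(X_0\mid C,Y_0=y).$$
For $0\le j\le k$, the observable measure $\Delta[1(Y\in\cdot)\prod_{i\le j}(2R_i-1)]$ has density $\int x^j\,d\nu_y(x)$. Two candidates for $\nu_y$ differ by a measure with at most $4L$ atoms. If $k\ge4L-1$, the Vandermonde determinant forces this difference to vanish. Hence $f_1(y)=\nu_y([a,1])$ and $p^*=Ef_1(Y)$ are identified.

**Step 2 (necessity).** Let $k\le4L-2$. Choose $x_1<\dots<x_{2L}$ in $[a,1]$, and put
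$$w_i=\frac1{x_i\prod_{l\ne i}(x_i^2-x_l^2)} .$$
Then $\sum_iw_ix_i^{2j+1}$ is a divided difference of order $2L-1$ of $v\mapsto v^j$, so it vanishes for $0\le j\le2L-2$. The sum $\sum_iw_i$ is the same divided difference of $v^{-1/2}$. It is nonzero because no derivative of $v^{-1/2}$ vanishes.

Let $\mu$ be the odd measure of norm one with weights proportional to $w_i$ at $x_i$. Then $B^*\mu=0$ and $m_+\ne m_-$. The $w_i$ alternate in sign, so each of $\mu_\pm$ has $L$ atoms. Lemma 1 gives two observationally equivalent members of the model with different LATEs. ∎

### A.3 Proof of Theorem 2

By (1), $\beta^*=\beta_g\,\Delta\hat T/p^*$ with $|\Delta\hat T/p^*-1|\le e_k$. This proves the first claim and the upper bound on the ratio.

Take an odd maximizer $\mu$ in (5) with $\varepsilon=0$. It has norm one, since otherwise it could be scaled up. Thus $m_\pm=(1\pm e_k)/4$. The models of Lemma 1 are observationally equivalent, and $\beta^-/\beta^+\to(1+e_k)/(1-e_k)$ as $\delta\to0$. ∎

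### A.4 Proof of Theorem 3

Steps 1–3 prove part (i), and Step 4 locates $t_s$. Steps 5–8 construct the critical solution of the obstacle problem and locate $t_c$. Note that $0\le b(t)\le t$, because $Q\ge0$ with equality on $[-1,1]$.

**Step 1 (reduction to $W_k$).** We show that, for a constant $C_c$ depending only on $c$,
$$\frac{W_k(n^{-1/2})}{8\sqrt{k+1}}\le\mathcal R(n,k)\le C_c\,W_k(n^{-1/2}). \tag{7}$$

For the upper bound, let $\hat\Delta$ denote a difference of sample means, with the mean of an empty arm set to zero. Use the estimator $\hat\Delta Y/\max(\hat\Delta\hat T,c)$. Since $|\beta^*|\le2$, its error is at most
$$c^{-1}\big(|\hat\Delta Y-\Delta Y|+2|\hat\Delta\hat T-p^*|\big).$$
By (1), the expectation is at most a constant times $e(g)+(1+\|g\|)n^{-1/2}$. Now use $1\le e(g)+\|g\|$ and minimize over $g$.

For the lower bound, put $\varepsilon=(n(k+1))^{-1/2}$. Apply Lemma 1 with $\delta=1/4$ to an odd maximizer in (5). Then $p^\pm\in[1/4,1/2]$ and $p^+-p^-=W_k(\varepsilon)/4$, so $|\beta^+-\beta^-|\ge W_k(\varepsilon)/2$. The $\chi^2$-divergence of the $n$-fold products is at most $e^{1/4}-1$, so their total variation distance is below $1/2$. The two-point bound gives $\mathcal R(n,k)\ge W_k(\varepsilon)/8$.

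Finally, $W_k(\varepsilon)\le W_k(s\varepsilon)\le sW_k(\varepsilon)$ for $s\ge1$. This proves (7). It also reduces part (i) to showing that $W:=W_k(e^{-kt})$ equals $e^{-k(b(t)+o(1))}$.

**Step 2 (lower bound on $W$).** Let $g$ attain $W$. Put $q=(B_kg)'$ and $M=2k^2W/(1-a)$. Markov's inequality for $B_kg\mp1$ gives $|q|\le M$ on $I$. By (6) and Lemma 2(a),
$$|q|\le k\|g\|e^{kQ}\le Me^{k(t+Q)}\quad\text{on }\mathbb C .$$
So either $q\equiv0$ or $k^{-1}\log|q/M|$ is $t$-admissible. In both cases,
$$2-2W\le\int_{-a}^aq\le2aMe^{kb(t)} .$$
Hence $W\ge e^{-kb(t)}/\{1+2ak^2/(1-a)\}$.

**Step 3 (upper bound on $W$).** Choose a $t$-admissible $u$ and $x_0\in[-a,a]$ with $u(x_0)>b(t)-\delta$. Apply Lemma 3 with $m=\lfloor(k-1)/2\rfloor$, and then Lemma 2(b) with $K=2m+1$.

Any statistic of some of the reports becomes a score on all $k$ by taking its conditional expectation given $N$. This preserves its mean and does not increase its maximum. We obtain
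$$W\le e^{-kt}+24k^2e^{-2m(b(t)-3\delta)} .$$
Since $b(t)\le t$ and $\delta$ is arbitrary, part (i) follows.

**Step 4 (the constant $t_s$).** Write $z=\cos\varphi$ with $\varphi=x+iy$. Then $Q(z)=\log\cosh y$ and $|z^2-1|+|z|^2=\cosh2y$. The Green function $G$ of $\mathbb C\setminus I$ with pole at infinity satisfies
$$\cosh2G(z)=\frac{|z^2-1|+|z^2-a^2|}{1-a^2}.$$
On $[-a,a]$ it has its unique maximum at $0$, where $G(0)=\operatorname{artanh}a$. At infinity, $G-Q\to t_s$.

The inequality $|z^2-a^2|\le|z|^2+a^2$ gives $\cosh G\le e^Q/\sqrt{1-a^2}$. For $s\ge0$, the function $\operatorname{arcosh}(e^s/\sqrt{1-a^2})$ is at most $s+t_s$ and has slope at most $1/a$. Therefore
$$G\le t_s+Q,\qquad aG\le a\operatorname{artanh}a+Q. \tag{8}$$

By the maximum principle, every admissible $u$ satisfies $u\le G$, so $b(t)\le\operatorname{artanh}a$. If $t\ge t_s$, then $G$ is admissible by (8), and equality holds.

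If $t<t_s$, then $u-G\le-(t_s-t)/2$ on a large circle that does not depend on $u$. Inside it, $u\le G-\frac12(t_s-t)w$, where $w$ is the harmonic measure of the circle in the disc with $I$ removed. Since $w$ is continuous and $w(0)>0$, we get $b(t)<\operatorname{artanh}a$.

**Step 5 (a conformal map).** Fix $0<\omega<1$ and $\rho>\omega$, and put $\alpha=\int d\lambda$. On the open first quadrant $\mathcal D$, define with principal roots
$$\Phi(\zeta)=\sqrt{\zeta^2-\omega^2}\sqrt{\zeta^2-\rho^2}\int\frac{d\lambda(s)}{\zeta^2-s^2}.$$
We claim that, near $[0,\omega]$, $\Phi(\zeta)=\xi(\zeta)+i\operatorname{artanh}\zeta$, where
$$\xi(\zeta)=\arctan\frac{\sqrt{\omega^2-\zeta^2}}{\sqrt{1-\omega^2}}+\int\frac{\sqrt{\omega^2-\zeta^2}}{\sqrt{\rho^2-s^2}+\sqrt{\rho^2-\zeta^2}}\,d\lambda(s). \tag{9}$$
Here $\sqrt{\omega^2-\zeta^2}=-i\sqrt{\zeta^2-\omega^2}$, and likewise for $\rho$.

To see this, substitute
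$$\sqrt{\rho^2-\zeta^2}=\sqrt{\rho^2-s^2}+\frac{s^2-\zeta^2}{\sqrt{\rho^2-s^2}+\sqrt{\rho^2-\zeta^2}}$$
in $\Phi$. The second term gives the integral in (9). The first gives
$$\sqrt{\omega^2-\zeta^2}\;\frac2\pi\int_0^\omega\frac{s\operatorname{artanh}s\,ds}{(s^2-\zeta^2)\sqrt{\omega^2-s^2}} .$$
Now use the identities
$$\frac{s\operatorname{artanh}s-\zeta\operatorname{artanh}\zeta}{s^2-\zeta^2}=\int_0^1\frac{d\tau}{(1-\tau^2s^2)(1-\tau^2\zeta^2)},\qquad \frac2\pi\int_0^\omega\frac{ds}{(1-\tau^2s^2)\sqrt{\omega^2-s^2}}=\frac1{\sqrt{1-\tau^2\omega^2}},$$
the second also with $\tau=1/\zeta$. The expression becomes
$$i\operatorname{artanh}\zeta+\int_0^1\frac{\sqrt{\omega^2-\zeta^2}\,d\tau}{(1-\tau^2\zeta^2)\sqrt{1-\tau^2\omega^2}} .$$
The last integral is the arctangent in (9), which proves the claim.

Thus $\Phi$ is continuous on $\overline{\mathcal D}\cup\{\infty\}$, with the following boundary values.

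- As $\zeta=\sigma$ runs from $0$ to $\omega$, $\Phi=\xi(\sigma)+i\operatorname{artanh}\sigma$. Both terms of (9) decrease strictly to $0$.
- As $\sigma$ runs from $\omega$ to $\rho$, $\Phi=iV(\sigma)$ moves along the imaginary axis from $i\operatorname{artanh}\omega$ to $0$.
- As $\sigma$ runs from $\rho$ to $\infty$, $\Phi$ is real and increases from $0$ to $\alpha$.
- As $\zeta$ runs from $i\infty$ to $0$, $\Phi$ is real and increases from $\alpha$ to $\xi(0)=\omega\rho\int s^{-2}d\lambda$.

Let
$$\Omega=\{x+iy:\ |y|<\operatorname{artanh}\omega,\ |x|<\xi(\tanh y)\},$$
and let $\Omega_+$ be its part in the open first quadrant. The boundary curve winds once around each point of $\Omega_+$, and zero times around every other point off the curve. By the argument principle and the open mapping theorem, $\Phi$ maps $\mathcal D$ conformally onto $\Omega_+$. By Carathéodory's theorem it is a homeomorphism of the closures. In particular, $V$ is decreasing.

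**Step 6 (solving (3)).** We have
$$\xi(0)=\frac2\pi\int_0^\omega\frac{\omega\operatorname{artanh}s\,ds}{s\sqrt{\omega^2-s^2}\sqrt{1-s^2/\rho^2}} .$$
For fixed $\omega$, this is strictly decreasing in $\rho$. It diverges as $\rho\downarrow\omega$, and by (9) it tends to $\arcsin\omega<\pi/2$ as $\rho\to\infty$. So the first equation in (3), which reads $\xi(0)=\pi/2$, defines a continuous function $\rho(\omega)$. We study $\alpha$ along this curve.

On the one hand, $\alpha\le\omega^2\int s^{-2}d\lambda=\pi\omega/(2\rho)$. On the other, (9) gives $\pi/2-\arcsin\omega\ge\alpha\omega/(2\rho)$. Hence $\alpha^2\le\pi(\pi/2-\arcsin\omega)$, and $\alpha\to0$ as $\omega\to1$.

Next, $\pi/2\le\arcsin\omega/\sqrt{1-\omega^2/\rho^2}$, so $\rho/\omega\to1$ as $\omega\to0$. Moreover,
$$\frac\pi2-\alpha=\frac2\pi\int_0^\omega\frac{\operatorname{artanh}s}{s}\cdot\frac{\omega\rho-s^2}{\sqrt{(\omega^2-s^2)(\rho^2-s^2)}}\,ds .$$
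We have $(\omega\rho-s^2)^2=(\omega^2-s^2)(\rho^2-s^2)+s^2(\rho-\omega)^2$. So the last fraction is at least $1$, and its excess over $1$ has integral at most $\omega\sqrt{(\rho-\omega)/(\rho+\omega)}$. Thus $\pi/2-\alpha\ge2\omega/\pi$ always, and $\pi/2-\alpha\sim2\omega/\pi$ as $\omega\to0$.

By continuity, $\alpha=\arccos a$ has a solution for every $a\in(0,1)$. As $a\to0$, any solution has $\omega\to0$ and $\omega\sim\pi a/2$. The integral of $V$ in (4) is at most $(\rho-\omega)\operatorname{artanh}\omega=o(\omega^2)$. Therefore
$$t_c\sim\omega^2/2\sim\pi^2a^2/8 .$$

**Step 7 (the critical function).** Fix any solution of (3). Define a harmonic function $H$ on $\Omega_+$, up to a constant, by
$$H_y+iH_x=\Phi^{-1}(x+iy).$$
At infinity, $\Phi(\zeta)=\alpha-\kappa\zeta^{-2}+O(\zeta^{-4})$ with $\kappa=\int\{(\omega^2+\rho^2)/2-s^2\}\,d\lambda>0$. So $\nabla H$ is continuous on $\overline{\Omega_+}\setminus\{\alpha\}$ and is $O(|\varphi-\alpha|^{-1/2})$ near $\alpha$. In particular, $H$ is continuous on $\overline{\Omega_+}$.

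On the curved side, $\nabla H=(0,\tanh y)=\nabla\log\cosh y$. Choose the constant so that $H=\log\cosh y$ there. Since $H_x>0$ in $\Omega_+$, moving right to the curved side shows that $H\le\log\cosh y$.

On the vertical side, $H_x=0$. On $(\alpha,\pi/2)$, $H_y=0$. On $(0,\alpha)$, $H_x=0$ and $H_y>0$, so $H$ is constant there. Integrating $H_y$ along the vertical side gives this constant:
$$H(0)=-\tfrac12\log(1-\omega^2)-\omega\operatorname{artanh}\omega-\int_\omega^\rho V(\sigma)\,d\sigma=-t_c .$$

Extend $H$ to $\Omega$ by even reflection in both axes. Set $H=\log\cosh y$ on the rest of the strip $|x|\le\pi/2$, and extend with period $\pi$. The result is continuous, and it is harmonic on $\Omega\setminus[-\alpha,\alpha]$. The gradients match across $\partial\Omega$. Its distributional Laplacian therefore consists of the density $\cosh^{-2}y$ outside the translates of $\Omega$, and the positive line density $2H_y(x+i0)$ on the slits $[-\alpha,\alpha]+\pi\mathbb Z$. Hence $H$ is subharmonic, with
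$$H\le\log\cosh y,\qquad H=-t_c\ \text{on the slits},\qquad H(\pi/2)=0. \tag{10}$$

The slits are the preimage of $I$ under $z=\cos\varphi$. A continuous, even, $2\pi$-periodic subharmonic function of $\varphi$ is a subharmonic function of $z$, the points $\pm1$ being removable. For $t\le t_c$, the function $t+H$ is thus $t$-admissible and equals $t$ at $z=0$. So $b(t)=t$.

**Step 8 (sharpness of $t_c$).** Let $t>t_c$. Let $w$ be the harmonic measure of the slit in $\Omega\setminus[-\alpha,\alpha]$. Extend it by one on the slit, by zero on the rest of the strip, and then periodically. For every $t$-admissible $u$, the maximum principle gives
$$u(\cos\varphi)-t\le \tilde H(\varphi):=H(\varphi)-(t-t_c)w(\varphi)\quad\text{for all }\varphi .$$
The continuous function $\tilde H$ is strictly negative on $[\alpha,\pi-\alpha]\setminus\{\pi/2\}$.

Near $\pi/2$, the boundary of $\Omega$ is an analytic arc by (9). Hopf's lemma then shows that the mean of $w$ over $|\varphi-\pi/2|=r$ is at least a positive constant times $r$ for small $r$. On that circle, $H\le r^2/2$. Fix $r$ so small that the mean of $\tilde H$ is negative.

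The Poisson integral of $\tilde H$ over this circle dominates $u(\cos\varphi)-t$ in the disc. It is bounded above by a negative constant near the center. Hence $u-t$ is bounded above on $[-a,a]$ by a negative constant that does not depend on $u$, and $b(t)<t$.

We have shown that $t_c=\max\{t:b(t)=t\}$, so $t_c$ does not depend on the chosen solution. Also $t_c=b(t_c)\le\operatorname{artanh}a<t_s$, and Step 4 then makes the first inequality strict. By (8), $aG$ is admissible for $t=a\operatorname{artanh}a$ and equals $t$ at $0$. Thus $t_c\ge a\operatorname{artanh}a$. Finally,
$$a\operatorname{artanh}a-t_m=\int_0^a\operatorname{artanh}s\,ds>0 .$$
This completes parts (ii) and (iii). ∎

### A.5 Proof of Theorem 4

Call the average of $2R_i-1$ over a block of reports its *balance*. Given the total count, a block is a sample without replacement. By Hoeffding (1963), the balance of a block of size $l$ then deviates from the overall balance by at least $s$ with probability at most $2e^{-ls^2/2}$.

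**Step 1 (a score that is controlled on one side).** Choose $t<t'<t_c$. By (10) and continuity, for small $\tau>0$ the function
$$t'+\max\{H(\varphi+\tau),H(\varphi-\tau)\}$$
is $t'$-admissible as a function of $z=\cos\varphi$. It equals $t'$ at $\eta=\sin\tau>0$. Apply Lemma 3 with $\delta\to0$ slowly, and divide by $e^{2mt'}$. This gives nonnegative polynomials $q_0=B_{2m}h_0$ with
$$q_0(\eta)\ge e^{-o(m)},\qquad \max_Iq_0\le e^{-2mt'+o(m)},\qquad \|h_0\|\le e^{o(m)} .$$

Fix $\gamma>0$ with $(1-2\gamma)t'>t$. Put $l=\lfloor\gamma k\rfloor$, $m=\lfloor(k-2l-1)/2\rfloor$ and $K=2m+l+1$. Let $q_1(x)$ be the probability that $l$ reports with mean $(1+x)/2$ have balance above $\eta/2$. Then $q_1(\eta)\to1$.

Apply $h_0$ to the count in $2m$ reports, and multiply by the indicator that $l$ other reports have balance above $\eta/2$. Let $h(i)$ be the conditional expectation of this product given the combined count $i$. Then $q_0q_1=B_{K-1}h$ and $\|h\|\le e^{o(k)}$. By Hoeffding's bound, $h(i)$ is exponentially small in $k$, uniformly over counts with balance at most $\eta/3$.

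Lemma 2(b) now gives a score $g^+$ on $K$ reports such that, for large $k$,
$$e(g^+)\le e^{-kt},\qquad \|g^+\|\le e^{o(k)},\qquad g^+(j)=-1+o(1)\ \text{ uniformly for }2j/K-1\le\eta/3 .$$
Its mirror image $g^-(j)=-g^+(K-j)$ has the same error and norm. It equals $1+o(1)$ when the balance is at least $-\eta/3$.

**Step 2 (a bounded score).** Since $K+l\le k$, another $l$ reports are available. If their balance is nonpositive, apply $g^+$ to the first $K$ reports. Otherwise apply $g^-$. Let $g_k(N)$ be the conditional expectation of this statistic given $N$.

By independence of the blocks, $B_kg_k(x)$ is a convex combination of $B_Kg^+(x)$ and $B_Kg^-(x)$ for each $x\in[-1,1]$. Hence $e(g_k)\le e^{-kt}$.

Given $N$, the two balances differ by more than $\eta/3$ with exponentially small probability, uniformly in $N$. On that event the statistic is at most $e^{o(k)}$ in absolute value. Off that event it equals $\pm1+o(1)$. Therefore $\|g_k\|\le1+o(1)$.

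**Step 3 (inference).** The condition on $k$ gives $e(g_k)=o(n^{-1/2})$. By (1), $\Delta Y/\Delta\hat T=\beta^*+o(n^{-1/2})$ uniformly. The variables $Y$ and $\hat T$ are uniformly bounded, and all denominators are bounded away from zero. With $r=\Pr(Z=1)$ and $S=Y-\beta^*\hat T$, the delta method gives, uniformly over $\mathcal P_k$,
$$\sqrt n(\hat\beta-\beta^*)=\frac1{\sqrt n}\sum_{i=1}^n\frac{Z_i-r}{r(1-r)p^*}\{S_i-E(S\mid Z_i)\}+o_p(1).$$
The summands are bounded and centered. Parts (i) and (ii) follow from the Lindeberg theorem and the law of large numbers for bounded triangular arrays.

If all units satisfy the margin condition, then $E[g_k(N)(2T^*-1)]\ge1-e(g_k)$. Hence
$$4E(\hat T-T^*)^2\le\|g_k\|^2-1+2e(g_k)\to0 .$$
We may therefore replace $\hat T$ by $T^*$ in the expansion. The result is the expansion of the infeasible estimator, which proves (iii). ∎

## References

Angrist, J. D. and G. W. Imbens (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. *Journal of the American Statistical Association* 90.

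Battistin, E., M. De Nadai and B. Sianesi (2014). Misreported schooling, multiple measures and returns to educational qualifications. *Journal of Econometrics* 181.

Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics* 39.

Calvi, R., A. Lewbel and D. Tommasi (2022). LATE with missing or mismeasured treatment. *Journal of Business & Economic Statistics* 40.

Chen, X., A. Rambachan and E. Tamer (2026). Partial identification from LLM prompts. arXiv:2606.15031.

DiTraglia, F. J. and C. García-Jimeno (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. *Journal of Econometrics* 209.

Donoho, D. L. and R. C. Liu (1991). Geometrizing rates of convergence, II. *Annals of Statistics* 19.

Egami, N. and S. Shin (2026). Debiased inference for AI-generated data without gold-standard labels: identification via multiple imperfect measurements. arXiv:2608.18294.

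Eremenko, A. and P. Yuditskii (2007). Uniform approximation of sgn(x) by polynomials and entire functions. *Journal d'Analyse Mathématique* 101.

Hansen, M. H., W. N. Hurwitz and M. A. Bershad (1961). Measurement errors in censuses and surveys. *Bulletin of the International Statistical Institute* 38.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58.

Hu, Y. (2008). Identification and estimation of nonlinear models with misclassification error using instrumental variables: a general solution. *Journal of Econometrics* 144.

Imbens, G. W. and J. D. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62.

Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions. *Linear Algebra and its Applications* 18.

Lee, J. C. H. and P. Valiant (2021). Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins. *SODA*. arXiv:1904.09228.

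Lewbel, A. (2007). Estimation of average treatment effects with misclassification. *Econometrica* 75.

Lin, W., R. He, P. Liang and J. Chen (2026). Estimating majority-vote accuracy and other threshold metrics from few answers: minimax rates. arXiv:2612.48663.

Mahajan, A. (2006). Identification and estimation of regression models with misclassification. *Econometrica* 74.

Nguimkeu, P., A. Denteh and R. Tchernis (2019). On the estimation of treatment effects with endogenous misreporting. *Journal of Econometrics* 208.

Polyanskiy, Y., A. T. Suresh and Y. Wu (2017). Sample complexity of population recovery. arXiv:1702.05574.

Polyanskiy, Y. and Y. Wu (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge University Press.

Saff, E. B. and V. Totik (1997). *Logarithmic Potentials with External Fields*. Springer.

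Teicher, H. (1963). Identifiability of finite mixtures. *Annals of Mathematical Statistics* 34.

Tommasi, D. and L. Zhang (2024). Bounding program benefits when participation is misreported. *Journal of Econometrics* 238.

Ura, T. (2018). Heterogeneous treatment effects with mismeasured endogenous treatment. *Quantitative Economics* 9.

Yanagi, T. (2018). Inference on local average treatment effects for misclassified treatment. arXiv:1804.03349.
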